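\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cc}{\mathbb C}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\bS}{\mathbf S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local Severi problem with prescribed singularities]
{On the local Severi problem for curves with prescribed singularities}
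\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the versal deformation of a reduced plane curve germ we study the locus of
curves with prescribed singularities and any number of additional nodes. Suppose
that the multiplicities of the branches of the germ exceed a bound which is linear
in the prescribed singularities. We show that every component of the locus contains
equigeneric curves with the same singularities and more nodes, and we classify the
components. For an irreducible germ the locus is irreducible. The bound for the
first assertion is optimal up to a constant factor. For arbitrary germs we prove a
sharp upper bound for the codimension of the jumps of the $\delta$-invariant in any
subvariety of the versal base.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Severi \cite{Sev} asserted, and Harris \cite{Ha} proved, that the irreducible nodal
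plane curves of given degree and genus form an irreducible family. With other
singularities this can fail, as Zariski's sextics with six cusps show. Ran \cite{Ran}
extended the theorem to curves with nodes and one ordinary multiple point. Kang
treated curves with nodes and at most three cusps \cite{Ka1}, and cuspidal curves of
small genus \cite{Ka2}. A survey is given in \cite{GLS3}.

Our subject is the local form of the question. Let $C^*$ be a reduced germ of a plane
curve, $\delta$ its $\delta$-invariant, and $\Def=\Def(C^*)$ the base of its
semi-universal deformation. Shevchishin \cite{Sh} proved that each component of the
closure of the $\nu$-nodal locus in $\Def$ contains $\delta$-nodal curves. Recently
Li, Li and Sun \cite[Theorem 3.1]{LLS} classified these components by a partition of
the branches of $C^*$ and a genus for each block. We extend both results from nodes to
arbitrary singularities.

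Let $\bS=(S_1,\dots,S_n)$ be a collection of topological types of singular points other
than nodes. Let $\Def^\circ_{\bS,\nu}\subset\Def$ be the set of curves whose
singularities are exactly $S_1,\dots,S_n$ and $\nu$ nodes, and let $\Def_{\bS,\nu}$ be
the germ at $C^*$ of its closure. Put
\[
e(\bS)=\sum_i\bigl(\tau^{es}(S_i)-\delta(S_i)\bigr),\qquad
\nu_{\max}=\delta-\sum_i\delta(S_i),
\]
where $\tau^{es}$ is the codimension of the equisingular stratum. Each cusp, tacnode or
ordinary triple point contributes $1$ to $e(\bS)$.

The boundary circles of the normalization $\wt C$ of a curve $C\in\Def$ are labelled by
the branches of $C^*$. The \emph{combinatorial type} of $C\in\Def^\circ_{\bS,\nu}$
records, for each component of $\wt C$, its boundary circles, its genus, and the local
branches of the points $S_i$ which lie on it. The last datum is taken up to topological
equivalences of the collection $\bS$. The combinatorial type is locally constant, so
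each irreducible component of $\Def_{\bS,\nu}$ has one.

\begin{main}
Assume that every branch of $C^*$ has multiplicity at least $14\,e(\bS)$.
\begin{itemize}
\item[i)] For $\nu<\nu_{\max}$, every irreducible component of $\Def_{\bS,\nu}$ contains
a component of $\Def_{\bS,\nu+1}$. Hence it contains curves whose singularities are
exactly $\bS$ and $\nu_{\max}$ nodes.
\item[ii)] A component of $\Def_{\bS,\nu}$ is determined by its combinatorial type. If
$C^*$ is irreducible, then $\Def_{\bS,\nu}$ is non-empty and irreducible for all
$0\le\nu\le\nu_{\max}$.
\end{itemize}
If $\bS$ consists of $k\ge1$ ordinary cusps, multiplicity $9k+2$ suffices.
\end{main}

Nothing is assumed about $\nu$, or about the Puiseux pairs and moduli of $C^*$. For
empty $\bS$ the hypothesis is void. Part i) is then the theorem of \cite{Sh}, of which we
get a new proof, and part ii) is the theorem of \cite{LLS}, which we do not reprove.

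Part i) can fail for $k$ cusps as soon as one branch has multiplicity $k$
(Example~\ref{exa}). So a linear lower bound for each branch is the right form of
hypothesis. We have not found the best constant. We expect that for $k$ cusps and an
irreducible germ multiplicity $k+1$ is enough, but this remains open.

Our second result extends Shevchishin's theorem with no hypothesis on $C^*$. For an
irreducible analytic germ $Y\subset\Def$, let $\delta(Y)$ be the total $\delta$-invariant
of its general member, and call $e(Y)=\codim Y-\delta(Y)$ the \emph{excess} of $Y$. The
components of $\Def_{\bS,\nu}$ have excess $e(\bS)$. Let $\Def_j$ be the set of curves
with total $\delta$-invariant at least $j$.

\begin{thm}\label{excess}
Let $C^*$ be any reduced germ, $Y\subset\Def$ any irreducible germ, and $j\le\delta$.
Then $e(W)\le e(Y)$ for every irreducible component $W$ of $Y\cap\Def_j$. In particular,
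every component of $Y\cap\Def_\delta$ has codimension at most $e(Y)$ in $\Def_\delta$.
\end{thm}

For $e(Y)=0$ this says that $Y\supset\Def_\delta$, which is the theorem of \cite{Sh}. The
loci in Main Theorem show that the bound is attained for every value of the excess.

\subsection{Scheme of the proof}
The obstacle is that a drop of genus need not create a node. A cusp may turn into a
tacnode instead, or many cusps may merge into one point with special moduli. We allow
such degenerations and control their size. Let $Y$ be a component of $\Def_{\bS,\nu}$ and
$e=e(\bS)$.

In Section~\ref{s1} we prove Theorem~\ref{excess}. It yields a curve in $Y$ which is not
a union of discs, and whose genus and non-nodal singularities are bounded linearly in
$e$. As in \cite{Ha} and \cite{Sh}, we force a degeneration by asking for too much
ramification over one point. We apply this to a variable function of high degree rather
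than to a linear projection. That idea comes from the work of Diaz \cite{Di} and
Looijenga \cite{Lo} on the moduli space of curves.

In Section~\ref{s2} we show that, near such a curve, membership in $Y$ is guaranteed by
jets of the parametrization of total order at most $10e$. The tools are the
specialization of conormal varieties and H\"ormander's estimate, which does not depend on
the genus.

In Section~\ref{s3} we keep these jets up to scale and move the normalization to the
boundary of its moduli space. Riemann--Roch makes this possible because the branches of
$C^*$ have high multiplicity. This produces the new node. Part ii) then follows from the
monodromy on the nodes of rational curves, along the lines of \cite{Sev}, \cite{Ha} and
\cite{LLS}.

\section{Deformations of plane curves and jumps of the $\delta$-invariant}\label{s1}

\subsection{Equisingular loci}
Choose coordinates $(z,w)$ such that the line $z=0$ is not tangent to $C^*$. Represent
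$C^*$ by a Weierstrass polynomial of degree $m=\mult C^*$ in $w$ over the unit disc
$\Delta$, with discriminant vanishing only at $z=0$. Its branches $\gamma$ have
parametrizations $(t^{m_\gamma},w_\gamma(t))$, where $m_\gamma=\mult\gamma$.

A \emph{curve close to $C^*$} is the zero set over $\Delta$ of a uniformly close monic
polynomial of degree $m$ in $w$. The space of these curves maps submersively to $\Def$,
preserving the singularities; see \cite[\S1.2]{Sh} and \cite[\S2.2]{LLS}. We identify
the loci above, and their components, with their preimages. The radius of the disc plays
no role in this identification, so we may assume that a given curve extends to a larger
disc. We fix a neighbourhood of $C^*$ in which the components of the germs
$\Def_{\bS,\nu}$ have irreducible representatives.

Let $\delta(C)$ be the total $\delta$-invariant of $C$. If the components of $\wt C$ have
genera $g_i$ and $r_i$ boundary circles, the Riemann--Hurwitz formula gives
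\begin{equation}\label{h}
h(C):=\delta-\delta(C)=\sum_i(g_i+r_i-1).
\end{equation}
We use the following standard facts; see \cite[Chapter II]{GLS1} and \cite{DH}.
\begin{itemize}
\item The sets $\Def_j$ are analytic. The germ $\Def_\delta$ is irreducible of
codimension $\delta$, and its general member is nodal. A family with constant $\delta(C)$
over a normal base has a simultaneous normalization.
\item $\Def^\circ_{\bS,\nu}$ is smooth and analytically constructible, of codimension
$\nu+\sum\tau^{es}(S_i)$.
\item At every $C$ the map $\Def\to\prod_p\Def(C,p)$ is a submersion, where $p$ runs over
the singular points of $C$.
\end{itemize}
By the last fact, every local component of $\Def_{\bS,\nu}$ at $C$ is the preimage of a
product $\prod_pY_p$. Here $Y_p$ is a component of $\Def_{\bS_p,\nu_p}(C,p)$, with
$\bS=\bigsqcup\bS_p$ and $\nu=\sum\nu_p$. If $p$ is a node, then $Y_p$ is either the
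origin or the whole line $\Def(C,p)$. In the second case we say that the local component
\emph{smooths} $p$.

\begin{lem}\label{basic}
Let $Y$ be a component of $\Def_{\bS,\nu}$.
\begin{itemize}
\item[i)] If local components of $Y$ smooth a node at curves arbitrarily close to $C^*$,
then $Y$ contains a component of $\Def_{\bS,\nu+1}$.
\item[ii)] At a curve in $\Def^\circ_{\bS,\nu'}$, each local component of
$\Def_{\bS,\nu}$ is smooth. It is obtained by smoothing $\nu'-\nu$ nodes and keeping the
types of all other singular points.
\item[iii)] If the analytic types of all singular points are constant along a path which
meets $Y$, then the path lies in $Y$.
\end{itemize}
\end{lem}

\begin{proof}
i) Replacing the factor $Y_p$ by the origin gives a local component of
$\Def_{\bS,\nu+1}$ inside $Y$. Hence $Y\cap\Def_{\bS,\nu+1}$ and $\Def_{\bS,\nu+1}$ have
the same dimension at $C^*$.

ii) The collection $\bS_p$ is empty at the nodes. By semicontinuity, the total Milnor
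number near each other point $p$ is therefore constant on $Y_p$. By the non-splitting
theorem for $\mu$-constant families, $Y_p$ is the equisingular stratum.

iii) By the product description, the multiplicity of $\Def_{\bS,\nu}$ is constant along
the path. It is the sum of the multiplicities of the components. These are upper
semicontinuous, so each of them is constant.
\end{proof}

\subsection{Numerical invariants and tangent spaces}\label{num}
Let $P$ be a singular germ with $r$ branches, in coordinates as above. Let $m_q$ be its
multiplicities at the points $q$ blown up in the minimal embedded resolution. The origin
is always included and counts as a free point. Put $M=\sum m_q$ and
$e(P)=\tau^{es}(P)-\delta(P)$. We have $\delta(P)=\sum\binom{m_q}2$ and
$\tau^{es}(P)=\sum\binom{m_q+1}2-\#\{\text{free points}\}-1$; see \cite[\S1.1]{GLS2}.
Hence
\begin{equation}\label{e}
e(P)+1=M-\#\{\text{free points}\}
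=\sum_{q\ \mathrm{free}}(m_q-1)+\sum_{q\ \mathrm{satellite}}m_q .
\end{equation}

\begin{lem}\label{ineq}
We have $\mult P\le e(P)+2$. If $P$ is not a node, then $e(P)\ge1$, $M\le4e(P)$ and
$M+r\le6e(P)$.
\end{lem}

\begin{proof}
The first inequality is clear from \eqref{e}. That formula also shows that $e=0$ only for
a node, and that $e=1$ only for a cusp, a tacnode and an ordinary triple point. For these
three, $(M,r)=(4,1),(4,2),(3,3)$.

A free point of multiplicity one is blown up only if the curve is tangent there to the
exceptional divisor. It is then followed by a satellite point. So the number of free
points is at most the right side of \eqref{e}. This gives $M\le2e+2$ and $M+r\le3e+4$,
which suffices for $e\ge2$.
\end{proof}

Let $F$ be the Weierstrass polynomial of $P$. Let $n_\gamma\ge m_\gamma$ be the least
integer such that $\ord_t(w_\gamma-w')\le n_\gamma$ for every other Puiseux root $w'$ of
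$F(t^{m_\gamma},\cdot)$. We use the dictionary between Puiseux series and resolutions
\cite{Wa}. The map
\[
(t,u)\mapsto(t^{m_\gamma},\,w_\gamma(t)+ut^{n_\gamma})
\]
is a chart of the minimal embedded resolution at the point where $\gamma$ meets the
exceptional divisor. Computing the order of its Jacobian gives
$m_\gamma+n_\gamma-1=\sum_qm_q(\gamma)$. Therefore
\begin{equation}\label{M}
\sum_\gamma(m_\gamma+n_\gamma-1)=M,\qquad \sum_\gamma(n_\gamma+1)\le M+r .
\end{equation}
Small changes of the series $w_\gamma$ in orders $\ge n_\gamma$ are equisingular. For
$l>m_\gamma$, changing both components of a parametrization by $O(t^l)$ amounts, after
reparametrization, to changing $w_\gamma$ by $O(t^l)$, because $\ord w_\gamma\ge m_\gamma$.
In particular the parametrizations modulo $t^{n_\gamma+1}$ determine the topological type.

Now let $C=\{F=0\}$ be close to $C^*$. A first order variation $G$ of $F$, with
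$\deg_wG<m$, defines a meromorphic form $\eta_G=G\,dz/F_w=-\dot w\,dz$ on $\wt C$. Every
holomorphic form $\eta$ on $\wt C$ equals $\eta_G$ for
\begin{equation}\label{lagr}
G=F\cdot\sum_{a\in\wt C,\ z(a)=z}\frac{(\eta/dz)(a)}{w-w(a)} .
\end{equation}
The coefficients of this $G$ are holomorphic, since those of $G\,dz$ are traces of
holomorphic forms.

Put $\kappa(S)=1$ for a cusp, $\kappa(S)=M(S)$ for the other non-nodal types, and
$\kappa(\bS)=\sum\kappa(S_i)$. Thus $\kappa(\bS)\le4e(\bS)$.

\begin{lem}\label{tangent}
For $C\in\Def^\circ_{\bS,\nu}$ there is an effective divisor $E_C$ of degree
$\kappa(\bS)$ on $\wt C$, supported over the singular points, with the following property.
If $\eta_G$ is holomorphic and vanishes on $E_C$, then $G$ is tangent to
$\Def^\circ_{\bS,\nu}$.
\end{lem}

\begin{proof}
The question is local at each singular point, where $\eta_G$ determines $G$ modulo $F$,
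and the orders of $\eta_G$ do not depend on the coordinates. At a node, $\eta_G$ is
holomorphic exactly when $G$ vanishes there. At a cusp $w^2=z^3$, it has a zero exactly
when $G\in(w,z^2)$. At any other point, the equisingular variations
$\dot w_\gamma=O(t^{n_\gamma})$ give all forms of orders $\ge m_\gamma+n_\gamma-1$. Now
use \eqref{M}.
\end{proof}

\subsection{Proof of Theorem \ref{excess}}
If $C$ is close to $C^*$, then $\wt C$ contains annuli $\eps(C)\le|t_\gamma|<1$ on which
$z=t_\gamma^{m_\gamma}$. They lie over the smooth part of $C$, and $\eps(C)\to0$ as
$C\to C^*$. Extend each annulus to $|t_\gamma|\le\infty$. This gives a compact Riemann
surface $X(C)$ with marked points $\infty_\gamma$, on which $z$ is meromorphic of degree
$m$.

Let $v$ be a meromorphic function on a component of $X(C)$ whose only pole is
$\infty_\gamma$. Write $v=p(t)+\sum_{i\ge1}a_it^{-i}$ with $t=t_\gamma$, and call $p$ the
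\emph{polynomial part} of $v$. The maximum principle gives
$|a_i|\le\eps(C)^i\max_{|t|=1}|v|$. Suppose that $C\to C^*$ and $p\to p_0$, with bounded
degree. Then for every $c>0$
\begin{equation}\label{conv}
\begin{aligned}
&v-p\to0\ \text{ uniformly on }|t|\ge c,\\
&|v-p_0(0)|\le\max_{|t|=c}|p_0-p_0(0)|+o(1)\ \text{ on the rest of the component.}
\end{aligned}
\end{equation}

\begin{prop}\label{pure}
Let $\{C_b\}$ be a deformation of $C^*$ over a normal germ $(B,0)$ such that
$h(C_b)=h\ge1$ for all $b\ne0$. Then $\dim B\le\min(h,m-1)$.
\end{prop}

\begin{proof}
The surfaces $X(C_b)$ form a smooth family over $B\setminus0$, and their components are
labelled by the points $\infty_\gamma$. By \eqref{h} we can choose a component $X_b$, of
genus $g\le h$, whose part $\Sigma_b$ over $\Delta$ is not a disc.

\emph{The bound $m-1$.} Let $d\le m$ be the degree of $z$ on $\Sigma_b$. For $a\in\cc$,
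the function $z-a$ has $d-\chi(\Sigma_b)\ge d$ critical values on $\Sigma_b$, counted with
multiplicity. Let $Q(x)$ be the monic polynomial with these roots. Its coefficients extend
holomorphically to $B\times\cc$, and $Q$ is a power of $x+a$ for $b=0$. The $d$ equations
$x^d\mid Q$ have no solution with $b\ne0$, since the ramification over one point is at
most $d-1$. So $(0,0)$ is their only solution, and $\dim B+1\le d$.

\emph{The bound $h$ for $g=0$.} Here $X_b$ contains two marked points $\infty_1,\infty_2$.
Let $v_b$ be the function with pole $\infty_1$ and polynomial part $t_1$. It has degree
one, so the coefficient of $t_2^{-1}$ in its expansion at $\infty_2$ is non-zero. By
\eqref{conv} and Cauchy's estimate this coefficient is $O(\eps(C_b))$. It is thus a
holomorphic function on $B$ vanishing exactly at $0$, and $\dim B\le1\le h$.

\emph{The bound $h$ for $g\ge1$.} Suppose that $\dim B>g$. Fix $\infty_\gamma\in X_b$, and
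let $V$ be the space of polynomials of degree $\le2g$ in $t=t_\gamma$. The polynomial
parts of the functions in $H^0(X_b,\cO(2g\,\infty_\gamma))$ form a subbundle of corank $g$
in $(B\setminus0)\times V$. Its total space has dimension $\dim B+\dim V-g>\dim V$. By the
Remmert--Stein theorem, its closure $\cV\subset B\times V$ is analytic.

The fibre $\cV_0$ contains non-constant polynomials and is invariant under adding
constants. Let $d$ be the least order at $t=0$ of $p-p(0)$ for $p\in\cV_0$, and choose
$p_0\in\cV_0$ of order $d$. Choose $c>0$ such that $p_0p_0'$ has no zero in $0<|t|\le c$.

Let $(b,p)\in\cV$ be near $(0,p_0)$, with $b\ne0$, and let $v$ be the corresponding
function. By \eqref{conv} and the argument principle, $v$ has $d$ zeros on
$X_b\setminus\{|t|>c\}$, and $dv$ has $2g+d-1\ge d$ zeros there. Let $Q(x)$ be the monic
polynomial whose roots are the values of $v$ at these zeros of $dv$. Its coefficients are
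bounded, so they extend to the normalization of $\cV$.

If $p\in\cV_0$ is near $p_0$, then $p'$ has no zero in $0<|t|\le c$, by the minimality of
$d$. So \eqref{conv} gives $Q=(x-p(0))^{2g+d-1}$ over $(0,p)$. As before, the $d$
equations $x^d\mid Q$ have no solution with $b\ne0$. Their solution set is therefore
non-empty and has finite fibres over $\{0\}\times(V\cap t^d\cc[t])$. Hence
\[
(\dim B+\dim V-g)-d\le\dim V-d,
\]
which contradicts $\dim B>g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excess}]
There is nothing to prove if $j\le\delta(Y)$. Otherwise $W$ lies in a component $W_1$ of
$Y\cap\Def_{\delta(Y)+1}$, and it is a component of $W_1\cap\Def_j$. By induction we may
assume that $j=\delta(Y)+1$.

Take a general $C\in W$. Cut $Y$ by $\dim W$ hyperplanes through $C$ transversal to $W$,
and let $(B,0)$ be the normalization of a component of the resulting germ. Then
$\dim B\ge\dim Y-\dim W$, and the total $\delta$-invariant equals $\delta(Y)$ on the
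connected set $B\setminus0$. The contributions of the neighbourhoods of the singular
points of $C$ are upper semicontinuous, so each is constant on $B\setminus0$. One of them,
at $p$ say, jumps at $0$. Proposition~\ref{pure} for the germ $(C,p)$ gives
\begin{equation}\label{step}
\dim Y-\dim W\le\min\bigl(\delta(W)-\delta(Y),\ \mult(C,p)-1\bigr).
\end{equation}
The first of these bounds says that $e(W)\le e(Y)$.
\end{proof}

\begin{cor}\label{small}
Let $Y\subset\Def$ be an irreducible germ with $\delta(Y)<\delta$. Then $Y$ contains
curves $C$ arbitrarily close to $C^*$ with
\[
1\le h(C)\le e(Y)+1,\qquad \sum_pe(C,p)\le e(Y).
\]
\end{cor}

\begin{proof}
A dense open subset of an irreducible germ $W$ lies in one equisingular locus. So a
general $C\in W$ satisfies $\sum_pe(C,p)\le e(W)$.

Choose a chain $Y=W_0\supset\dots\supset W_s$, in which $W_{i+1}$ is a component of
$W_i\cap\Def_{\delta(W_i)+1}$ and $\delta(W_s)=\delta$. The excess does not increase along
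the chain. By \eqref{step} and Lemma~\ref{ineq}, $\dim W_{s-1}-\dim W_s\le e(W_s)+1$. Thus
\[
\delta-\delta(W_{s-1})=e(W_{s-1})-e(W_s)+\dim W_{s-1}-\dim W_s\le e(Y)+1 .
\]
A general member of $W_{s-1}$ has the required properties.
\end{proof}

\section{Finite determinacy of adjacency}\label{s2}

\subsection{Flexible curves}
Whether a germ deforms to given singularities can depend on its moduli. We show that
only jets of bounded order matter, whatever the number of nodes.

\begin{defi}
Let $f:\wt C\to\cc^2$ be the normalization of $C$, and $D=\sum l_qq$ an effective divisor
on $\wt C$. The \emph{jet} $f|_D$ is the collection of the expansions of $f$ at the points
$q$ modulo $t^{l_q}$. We call $C$ \emph{$D$-flexible} in $Y$ if $Y$ contains every curve
sufficiently close to $C$ whose normalization has, at some points and in some local
parameters, a jet $\alpha\cdot f|_D$ with $\alpha\in\cc$ sufficiently close to $1$.
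\end{defi}

\begin{prop}\label{flex}
Let $Y$ be a component of $\Def_{\bS,\nu}$, and let $C\in Y$ have normalization
$f:\wt C\to\cc^2$. Then there are arbitrarily small holomorphic perturbations of $f$ whose
image is $D$-flexible in $Y$, where $D$ is supported over the non-nodal singular points
of $C$ and
\[
\deg D\le6\sum_pe(C,p)+\kappa(\bS).
\]
\end{prop}

We first state the local form. Let $P$ be a singular germ with Weierstrass polynomial
$F_0$ of degree $m=\mult P$. Until the end of this section, $\gamma$ runs over the
branches of $P$. Let $Y_P$ be a component of $\Def_{\bS,\nu}(P)$, and put
$\kappa=\kappa(\bS)$ and $A_\gamma=m_\gamma+n_\gamma$. For $G\in\cc\{z\}[w]$ write
\[
G^\gamma(t,u)=G(t^{m_\gamma},w_\gamma(t)+ut^{n_\gamma})
=\sum_{i,j}s_{\gamma ij}(G)\,u^it^j .
\]
By the definition of $n_\gamma$, we have $F_0^\gamma=t^{L_\gamma}u\cdot(\text{unit})$ for
some integer $L_\gamma$.

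Let $K_0$ be the order of the discriminant of $F_0$. Choose $K_1$ larger than $\mu(P)+1$
and than all $L_\gamma+\kappa+1$, and put $K=K_0+K_1$. Define the affine spaces
\begin{align*}
\cA&=F_0+\{G:\deg_wG<m,\ \deg_zG<K\},\\
\cL&=\{F\in\cA: s_{\gamma ij}(F)=0\text{ for all }\gamma,i\text{ and all }j<L_\gamma\}.
\end{align*}
The family $\cA$ is versal, and we regard $Y_P$ as a subset of it. Near $F_0$, the members
of $\cL$ are exactly the members of $\cA$ with Puiseux series $w_\gamma+O(t^{n_\gamma})$.
Their Puiseux coefficients are holomorphic on $\cL$ by the implicit function theorem. Put
$Z=Y_P\cap\cL$.

\begin{lem}\label{key}
Let $F\in Z$ be near $F_0$, and let $\Phi$ be a holomorphic germ on $(\cL,F)$ which
vanishes on $Z$. Then there are integers $k_\gamma\ge0$ with $\sum k_\gamma\le\kappa$ such
that $d\Phi(G)=0$ for every $G\in T_F\cL$ satisfying
$\ord_\gamma\eta_G\ge A_\gamma+k_\gamma$ for all $\gamma$.
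\end{lem}

\begin{proof}[Proof of Proposition \ref{flex}]
We stay first in the local setting. Given $(k_\gamma)$, put
$l_\gamma=n_\gamma+1+k_\gamma$. The coefficients of $t^j$ in the Puiseux series, for
$n_\gamma\le j<l_\gamma$, define a map $\pi$ on $\cL$. Truncating $F-F_0$ modulo $z^K$
does not change them. Hence $\pi$ has local sections, obtained by varying the series and
truncating the equation, and so it is a submersion. Since $\eta_G=-\dot w\,dz$, the kernel
of $d\pi$ consists of the vectors $G$ in Lemma~\ref{key}.

There are finitely many choices of $(k_\gamma)$, and a vector space is not a finite union
of proper subspaces. So at each smooth point of $Z$ we have $\ker d\pi\subset TZ$ for one
choice. This is a closed condition. It therefore holds, for a fixed choice, on a
neighbourhood in $Z$ of some smooth point $F'$ arbitrarily close to $F_0$. Near $F'$ the
set $Z$ is then a union of fibres of $\pi$.

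Let $F$ be any Weierstrass polynomial close to $F_0$ with Puiseux series
$w_\gamma+O(t^{n_\gamma})$. Along the segment from $F$ to its truncation in $\cA$, the
origin is the only singular point, and its analytic type is constant because $K>\mu(P)+1$.
By Lemma~\ref{basic}\,iii), $F$ lies in $Y_P$ if its truncation does.

Now choose a local component $\prod Y_p$ of $Y$ at $C$. Apply the above to $P=(C,p)$ and
$Y_P=Y_p$ at each non-nodal point $p$. Add a small holomorphic map to $f$ so that, over
each $p$, it agrees to a high fixed order with the parametrization of $F'$. The local
equation of the new curve $C'$ then has truncation $F'$. Let $D$ have the multiplicities
$l_\gamma$. Its degree is as stated, by \eqref{M} and Lemma~\ref{ineq}.

A curve close to $C'$ with the same jet along $D$ lies in $Y_p$ at each non-nodal $p$. It
remains to consider the nodes. If the local component keeps a node of $C$, that node has to
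persist. \emph{Throughout, the nearby curves in the definition of flexibility are
understood to be the images of small deformations of the normalization map, in which the
smooth source may vary.} Such deformations preserve all nodes. So these curves lie in $Y$.
A factor $\alpha$ near $1$ is removed by a homothety of $\cc^2$, using
Lemma~\ref{basic}\,iii) again.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
We need two known results.

\smallskip\noindent
\emph{Specialization of conormal varieties} \cite[\S1.2]{LT}. Let $\cY$ be a
pure-dimensional analytic subset of an open set in $\cc^N\times\cc$, with no component
inside a fibre of the last coordinate $\lambda$. Then the limit, as $\lambda\to0$, of the
conormal varieties of the fibres $\cY_\lambda$ contains the conormal variety of each
irreducible component of $\cY_0$.

\smallskip\noindent
\emph{H\"ormander's estimate} \cite{Ho}, \cite{De}. Let $\psi=\psi'+\psi''$ on an open
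Riemann surface, where both terms are subharmonic and $\psi''$ is smooth. Let
$b\,dt\wedge d\bar t$ be a smooth compactly supported $(1,1)$-form, with
$\psi''_{t\bar t}>0$ on its support. Then it equals $\bar\partial\zeta$ for a
$(1,0)$-form $\zeta$ with
\[
\int|\zeta|^2e^{-2\psi}\le
\mathrm{const}\int\frac{|b|^2}{\psi''_{t\bar t}}\,e^{-2\psi}\,|dt|^2 .
\]
Here $|\zeta|^2=i\zeta\wedge\bar\zeta$, and the constant is absolute.

\smallskip
Replacing $F_0$ by $F$ changes neither $\cA$ nor $\cL$, so we may assume that $F=F_0$.
After rescaling $z$, the units in $F_0^\gamma=t^{L_\gamma}u\cdot(\text{unit})$ have no zero
for $|t|\le1$, $|u|\le2c$, with some $c>0$.

\smallskip\noindent
\emph{Step 1. A sequence of curves.} Let $N$ be a common multiple of the $A_\gamma$. For
$j<L_\gamma$, give $s_{\gamma ij}$ the weight $(L_\gamma-j)N/A_\gamma$. Select a basis
$y=(y_1,y_2,\dots)$ of the span of these functions from among them, starting with the
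largest weights. Each $s_{\gamma ij}$ is then a combination of basis elements of at least
its own weight. Complete $y$ by coordinates $x$ on $\cL$ to affine coordinates on $\cA$
centred at $F_0$.

Let $\cY$ be the closure of $\{(x,y,\lambda):\lambda\ne0,\ (x,\lambda\cdot y)\in Y_P\}$,
where $\lambda$ acts with the chosen weights. The fibre $\cY_0$ contains the origin, and
$\Phi(x)$ vanishes on it. So $d\Phi$ at the origin lies in the conormal variety of a
component of $\cY_0$. It is therefore a limit of covectors conormal to fibres
$\cY_\lambda$ with $\lambda\ne0$, at points coming from the dense open set
$Y_P\cap\Def^\circ_{\bS,\nu}(P)$.

We obtain a sequence of curves $F\to F_0$ in that set, and numbers $\rho=|\lambda|^N\to0$.
We omit the index of the sequence, to which all symbols $O$ and $o$ refer. With
$\rho_\gamma=\rho^{1/A_\gamma}$, the sequence has two properties.
\begin{itemize}
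\item[(a)] $s_{\gamma ij}(F)=o(\rho_\gamma^{L_\gamma-j})$ for $j<L_\gamma$.
\item[(b)] If vectors $G'\in T_FY_P$ converge to $G\in T_{F_0}\cL$, and
$s_{\gamma ij}(G')=O(\rho_\gamma^{L_\gamma-j})$ for $j<L_\gamma$, then $d\Phi(G)=0$.
\end{itemize}
Indeed, such vectors $G'$ are bounded in the rescaled coordinates and are annihilated by
covectors tending to $d\Phi$.

\smallskip\noindent
\emph{Step 2. Two potentials.} By (a), $t^{-L_\gamma}(F^\gamma-F_0^\gamma)\to0$ uniformly
for $\rho_\gamma/2\le|t|\le1$ and $|u|\le2c$. By Rouch\'e's theorem, for these $t$
\begin{equation}\label{root}
F^\gamma(t,\cdot)\text{ has exactly one zero in }|u|\le2c,\text{ and it is }o(1).
\end{equation}
So the normalization $\Sigma$ of $\{F=0\}$ contains annuli $\rho_\gamma/2<|t|<1$ with
$z=t^{m_\gamma}$, lying over smooth points of the curve. They are embedded and disjoint,
since they are unramified over the $z$-axis and this holds near $|t|=1$. We call the parts
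$\rho_\gamma<|t|<1$ the \emph{ends} of $\Sigma$.

Let $\psi_1=A_\gamma\log|t|$ on the ends and $\psi_1=\log\rho$ elsewhere. This function is
continuous and subharmonic. Let $\psi_2\le0$ be the Green potential of the divisor $E$ of
Lemma~\ref{tangent}. It vanishes on $\partial\Sigma$ and has a logarithmic pole of weight
$\mult_qE$ at each $q\in E$.

On each end, the mean of $\psi_2$ over a circle is a multiple of $\log|t|$. The
coefficients are non-negative and have sum $\deg E=\kappa$. By the theorems of Harnack and
B\^ocher, we may pass to a subsequence along which $\psi_2\to\theta_\gamma\log|t|$ locally
uniformly on $0<|t|<1$. Here $\theta_\gamma\ge0$ and $\sum\theta_\gamma=\kappa$. Put
$k_\gamma=\lfloor\theta_\gamma\rfloor$, and let $G$ be as in the lemma. It remains to
construct vectors $G'$ as in (b).

\smallskip\noindent
\emph{Step 3. Holomorphic forms.} Fix $\sigma$ with $0<\sigma<1+k_\gamma-\theta_\gamma$
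for all $\gamma$. Fix a smooth convex function $\beta(s)$ which is constant for $s\le-1$,
equals $s$ for $s\ge1$, and has $\beta''>0$ on $[0,\log2]$. Take a small $\eps>0$ and a
late term of the sequence. Put
\[
\psi_3=\sigma\log\eps+\sigma\beta\bigl(\log(|t|/\eps)\bigr)
\]
on the ends, and extend it by a constant. Then $\psi_3\le0$ is smooth and subharmonic.

Let $\chi=\chi(|t|/\eps)$ be a cut-off function on the ends, equal to $0$ for $|t|\le\eps$
and to $1$ for $|t|\ge2\eps$. Through the coordinates $t$ we regard $\chi\eta_G$ as a form
on $\Sigma$. Solve $\bar\partial\zeta=\bar\partial(\chi\eta_G)$ with the weight
$\psi=\psi_1+\psi_2+\psi_3$. On $\eps\le|t|\le2\eps$ the ratio
$|\chi_{\bar t}|^2/(\psi_3)_{t\bar t}$ is bounded independently of $\eps$. Since
$\ord_\gamma\eta_G\ge A_\gamma+k_\gamma$, we get for fixed $\eps$
\[
\limsup\int_\Sigma|\zeta|^2e^{-2\psi}\le
\mathrm{const}\sum_\gamma\eps^{2(1+k_\gamma-\theta_\gamma-\sigma)} ,
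\]
with a constant independent of $\eps$. Letting $\eps\to0$ slowly along the sequence, we
make the integral tend to zero.

The form $\eta=\chi\eta_G-\zeta$ is holomorphic. It vanishes on $E$, because
$|\zeta|^2e^{-2\psi_2}$ is integrable. It converges to $\eta_G$ locally uniformly on
$0<|t|<1$. Finally $\psi\le\psi_1$ and $\ord_\gamma\eta_G\ge A_\gamma$, so
\begin{equation}\label{L2}
\int_\Sigma|\eta|^2e^{-2\psi_1}=O(1).
\end{equation}

\smallskip\noindent
\emph{Step 4. Back to equations.} Define $G'$ from $F$ and $\eta$ by \eqref{lagr}. Then
$G'\to G$ over $|z|=1/2$, and hence over $|z|\le1/2$.

Let $\rho_\gamma\le|t|\le2\rho_\gamma$ and $|u|=c$, and put $z=t^{m_\gamma}$ and
$w=w_\gamma(t)+ut^{n_\gamma}$. We claim that every point $a\in\Sigma$ over $z$ satisfies
\begin{equation}\label{dist}
|z|\cdot|w-w(a)|\ge\tfrac c2\,e^{\psi_1(a)} .
\end{equation}
By \eqref{root}, $|w-w(a)|\ge\frac c2|t|^{n_\gamma}$. This proves \eqref{dist} unless $a$
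lies on another end $\gamma'$, at a parameter $t'$ with
$|t'|^{n_{\gamma'}}>|t|^{n_\gamma}$. In that case apply \eqref{root} to $\gamma'$. It
shows that the root $w_\gamma(t)+o(t^{n_\gamma})$ of $F(z,\cdot)$ is at distance at least
$(2c-o(1))|t'|^{n_{\gamma'}}$ from $w(a)$. Hence
$|w-w(a)|\ge\frac c2|t'|^{n_{\gamma'}}$, which is \eqref{dist}.

Formulas \eqref{lagr}, \eqref{L2} and \eqref{dist} give, uniformly for $|u|=c$,
\[
\int_{\rho_\gamma\le|t|\le2\rho_\gamma}
\Bigl|\frac{G'^{\gamma}}{F^\gamma}\Bigr|^2\frac{|dt|^2}{|t|^2}
\le\mathrm{const}\int_\Sigma|\eta|^2e^{-2\psi_1}=O(1).
\]
On this set $F^\gamma=O(\rho_\gamma^{L_\gamma})$. Parseval's identity now yields
$s_{\gamma ij}(G')=O(\rho_\gamma^{L_\gamma-j})$.

It remains to make $G'$ tangent to $\cA$. Let $R(z)$ be the monic polynomial of degree
$K_0$ with the same zeros as the discriminant of $F$. Replace $G'$ by its remainder modulo
$z^{K_1}R(z)$. This changes neither the limit $G$ nor the $s_{\gamma ij}(G')$ with
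$j<L_\gamma$. The difference lies in the ideal $(F,F_w)$, so it is a trivial first order
deformation of each singular point. By Lemma~\ref{tangent} the remainder lies in
$T_FY_P$, and (b) gives $d\Phi(G)=0$. \qed

\section{Proof of Main Theorem}\label{s3}

\subsection{Moving a curve of small genus}
From now on $\gamma$ runs again over the branches of $C^*$. By finite determinacy we may
assume that they have polynomial parametrizations
\[
f_\gamma^*(t)=(t^{m_\gamma},w_\gamma(t))=\sum_{j\ge m_\gamma}c_{\gamma j}t^j,
\qquad c_{\gamma j}\in\cc^2 .
\]
In this subsection $g$ and $l$ are non-negative integers with
\begin{equation}\label{range}
m_\gamma\ge l+\max(2g,1)\quad\text{for all }\gamma .
\end{equation}

\begin{lem}\label{model}
Fix $\gamma$, $j\ge m_\gamma$ and $\eps>0$. Let $C$ be sufficiently close to $C^*$, and
let the components of $X(C)$ have genus at most $g$. Let $D$ be an effective divisor of
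degree at most $l$, supported over the singular points of $C$. Then there is
$u\in H^0(X(C),\cO(j\infty_\gamma-D))$ with
\[
|u-t_\gamma^j|\le\eps|t_\gamma|^{j-1}\ \text{ for }|t_\gamma|\ge\tfrac12,\qquad
|u|\le\eps\ \text{ for }|t_{\gamma'}|\ge\tfrac12,\ \gamma'\ne\gamma .
\]
\end{lem}

\begin{proof}
Take a sequence $C\to C^*$. We may pass to subsequences. We work on the component $X$
containing $\infty_\gamma$ and put $u=0$ on the others. Let
$\Omega=H^0(X,\omega_X(D+\infty_\gamma))$. By Serre duality, a polynomial $p$ is the
polynomial part of a function vanishing on $D$ if and only if
$\operatorname{Res}_{\infty_\gamma}p\eta=0$ for all $\eta\in\Omega$.

Write $\eta=\varphi(t)\,dt$, and normalize $\varphi$ in $L^2(|t|=1)$. The meromorphic
functions $\eta/dz$ on $X$ have bounded degree. They are holomorphic for
$\eps(C)<|t|\le\infty$ and uniformly bounded for $|t|\ge2$. By Montel's theory of
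quasi-normal families \cite{Mo}, holomorphic functions of bounded valence which are
uniformly bounded on an open set are locally uniformly bounded. Hence an orthonormal basis
of $\Omega$ converges on $0<|t|\le\infty$ to a basis of a space $\Omega_0$ of the same
dimension.

The limits of $\eta/dz$ have finite valence, so they have no essential singularity at
$t=0$. Thus each limit $\varphi$ is a polynomial in $1/t$ without constant term. If its
degree is $i$, then by Hurwitz's theorem the approximating sections of
$\omega_X(D+\infty_\gamma)$ have at least $i-1$ zeros. So $i\le2g+l$.

It follows that $t^j$ annihilates $\Omega_0$, while the polynomials of degree $<2g+l$ span
the dual of $\Omega_0$. We can therefore add to $t^j$ a polynomial of degree $<2g+l\le j$,
tending to zero, so that the sum annihilates $\Omega$. The corresponding function
satisfies the estimates by \eqref{conv}.
\end{proof}

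Consider a proper flat family of curves $X_b$ over a disc $B$, with disjoint sections
$\infty_\gamma$ and $q$ in the smooth locus. Put $\infty=\sum\infty_\gamma$, and let
$D=\sum l_qq$ have degree at most $l$. We assume that each connected component of $X_b$ is
either irreducible, at most nodal and of arithmetic genus $\le g$, or a union of two smooth
rational curves meeting in one node. We also assume that each irreducible component
contains some $\infty_\gamma$. Choose local coordinates $1/t_\gamma$ along the sections
$\infty_\gamma$, and jets $J_b\in H^0(\cO_D)^2$ depending holomorphically on $b$.

By \eqref{range} and duality, $H^1(X_b,\cO((j-1)\infty-D))=0$ for $j\ge m_\gamma$. So there
are functions $u^b_{\gamma j}$, holomorphic in $b$ and regular off $\infty$, which vanish
on $D$, equal $t_\gamma^j+O(t_\gamma^{j-1})$ at $\infty_\gamma$, and are
$O(t_{\gamma'}^{j-1})$ at the other points $\infty_{\gamma'}$. For large $K$ there are also
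$v^b\in H^0(X_b,\cO(K\infty))^2$, holomorphic in $b$, with $v^b|_D=J_b$. Since $B$ is a
disc, the coordinates and these functions can be prescribed at two points of $B$. Put
\begin{equation}\label{family}
f_{b,\lambda,\alpha,\xi}=\sum_{\gamma,j}c_{\gamma j}\lambda^ju^b_{\gamma j}
+\alpha v^b+\xi ,
\end{equation}
where $\lambda,\alpha\in\cc^*$ and $\xi\in H^0(X_b,\cO(K\infty-D))^2$. The jet of this map
along $D$ is $\alpha J_b$.

Call such a map \emph{close} if, on each annulus $\frac12\le|\lambda t_\gamma|\le2$, it
differs from $f^*_\gamma(\lambda t_\gamma)$ by less than a prescribed small amount. Remove
the discs $|\lambda t_\gamma|>2$ from $X_b$. By the maximum principle, a close map sends
the remaining part over $\Delta$ birationally onto a curve close to $C^*$. The equation of
this curve is $\prod_a(w-w(a))$, with $a$ running over the fibre of $z$. It depends
holomorphically on the parameters near any close map.

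We take $K$ so large that $\xi$ has arbitrary $2$-jets at any three points, as a section of
its bundle. The usual general position argument then applies to a general small $\xi$.
The image of the complement of $D$ is nodal and avoids the image of $D$, and each node of
$X_b$ is sent to an ordinary node of the image.

\begin{lem}\label{move}
\leavevmode
\begin{itemize}
\item[i)] Let $b$ vary in a compact set. The maps \eqref{family} are close if $\lambda$ is
small, and $\alpha$ and $\xi$ are small in terms of $\lambda$.
\item[ii)] Let $(X_{b_0},D)=(X(C),D)$ be as in Lemma~\ref{model}, with $C$ sufficiently
close to $C^*$. Let $f$ be a map on $X(C)$ with poles only at $\infty$. Suppose that $f$ is
near the normalization map of $C$ for $|t_\gamma|\le2$, and that $f|_D=J_{b_0}$. Then the
data can be chosen so that $f=f_{b_0,1,1,0}$, and this map is joined to the maps in
\textup{i)} by a path of close maps.
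\end{itemize}
\end{lem}

\begin{proof}
i) On the annuli, the first sum in \eqref{family} equals
$f^*_\gamma(\lambda t_\gamma)+O(\lambda)$.

ii) Take $u^{b_0}_{\gamma j}$ from Lemma~\ref{model} and put
$v^{b_0}=f-\sum c_{\gamma j}u^{b_0}_{\gamma j}$. This map is small on the annuli
$\frac12\le|t_\gamma|\le2$. Choose $\lambda_0>0$ as in i). Then choose $\alpha_0>0$ as in
i), and so small that $\alpha_0v^{b_0}$ is small for $|t_\gamma|\le2/\lambda_0$. First
decrease $\alpha$ from $1$ to $\alpha_0$, and then decrease $\lambda$ from $1$ to
$\lambda_0$. By Lemma~\ref{model}, the first sum in \eqref{family} equals
$f^*_\gamma(\lambda t_\gamma)+O(\eps)$ on the annuli, uniformly for $0<\lambda\le1$. So all
maps on this path are close.
\end{proof}

\subsection{Proof of part i)}
Let $Y$ be a component of $\Def_{\bS,\nu}$ with $\nu<\nu_{\max}$, and put $e=e(\bS)=e(Y)$.
If $e=0$, then $Y\supset\Def_\delta$ by Theorem~\ref{excess}, and Lemma~\ref{basic}
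finishes the proof. So let $e\ge1$.

Take $C\in Y$ as in Corollary~\ref{small}, very close to $C^*$. Perturb its normalization
map by Proposition~\ref{flex} to a map $f$ with $D$-flexible image. The components of
$X(C)$ have genus at most $g=e+1$, and $\deg D\le l=6e+\kappa(\bS)$. We have
\[
2g+l=8e+\kappa(\bS)+2\le14e ,
\]
and $2g+l=9k+2$ in the case of $k$ cusps. Thus \eqref{range} holds. By Runge's theorem we
may replace $f$ by a nearby map with the same jet along $D$ and with poles only at
$\infty$. Its image is still $D$-flexible.

Since $h(C)\ge1$, some component of $X(C)$ has positive genus or contains two of the
points $\infty_\gamma$. The moduli space of stable pointed curves is irreducible
\cite{DM}. So we can include $(X(C),\infty,D)$, as the fibre over $b_0$, in a family over a
disc with a single singular fibre $X_{b_1}$, which has one node. If the chosen component
has positive genus, we take the node to be non-separating. Otherwise we let it separate two
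of the points $\infty_\gamma$, adding auxiliary marked points for stability if necessary.
The other components are kept constant. Let $J_b$ be the constant jet $f|_D$ in local
coordinates along the sections.

By Lemma~\ref{move}, there is a path of close maps \eqref{family} from $f$ to a map defined
on $X_{b_1}$. Near the start of the path, the maps \eqref{family} are small deformations of
$f$ with jets $\alpha f|_D$. Their images lie in $Y$ by flexibility. By the identity
theorem, the images lie in $Y$ for all parameters near the path.

At the end of the path choose a general small $\xi$. The image is a curve $C_1\in Y$ on
which the node of $X_{b_1}$ gives an ordinary node $p$. The nearby members of the family
with $b\ne b_1$ also lie in $Y$, and they are smooth near $p$. Hence a local component of
$Y$ at $C_1$ smooths $p$. The curve $C_1$ can be taken arbitrarily close to $C^*$, so
Lemma~\ref{basic}\,i) applies. \qed

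\subsection{Proof of part ii)}
For empty $\bS$ this is \cite[Theorem 3.1]{LLS}, so let $e=e(\bS)\ge1$. On the
normalization of a curve with singularities $\bS$ and nodes, let $D$ have multiplicity
$n+1$ at each local branch of each $S_i$, where $n$ is the integer attached to that branch
in Subsection~\ref{num}. The jet along $D$ determines the types $S_i$. We have
$\deg D\le6e$, and $\deg D=4k$ for $k$ cusps. Hence \eqref{range} holds with $g=0$ and
$l=\deg D+4$.

The jets of given labelled topological types, centred at distinct points, form an
irreducible constructible set. Indeed, after a linear change of coordinates and a
reparametrization, they are described by linear equations and open conditions on the
Puiseux coefficients; see \cite{Wa}.

\smallskip\noindent
\emph{Step 1. Curves of genus zero.} Let $C,C'\in\Def^\circ_{\bS,\nu_0}$ be sufficiently
close to $C^*$ and of the same combinatorial type, with all genera zero. We claim that they
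are joined by a path in $\Def^\circ_{\bS,\nu_0}$.

By Runge's theorem we may assume that their normalization maps have poles only at $\infty$.
The space of configurations of marked points on the spheres, together with jets of type
$\bS$, is irreducible. So there is a family $(X_b,D,J_b)$ of smooth curves over a disc, with
all $J_b$ of type $\bS$, which contains the data of both $C$ and $C'$. Applying
Lemma~\ref{move} at both points, we get a path of close maps from $C$ to $C'$. In a
connected neighbourhood of this path, the curves outside $\Def^\circ_{\bS,\nu_0}$ form a
proper analytic subset, because they do not occur for general $\xi$. The path can be moved
off this subset. This proves the claim.

\smallskip\noindent
\emph{Step 2. Monodromy.} Fix a component of $\wt C$, and call a node \emph{internal} if
both of its preimages lie on that component. Repeat Step 1 with $C'=C$, marking one ordered
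pair of internal nodes on $C$ and another on $C'$. To do this, add the four preimages to
$D$ with multiplicity one, and require the values of $J_b$ there to agree in pairs. This
shows that the monodromy of $\Def^\circ_{\bS,\nu_0}$ is doubly transitive on the internal
nodes.

Next add $2q'+2q''$ to $D$, where $q'$ and $q''$ lie on the chosen component. Prescribe at
these points a common new value and parallel non-zero derivatives. By
Lemma~\ref{move}\,i), a general small $\xi$ gives a curve arbitrarily close to $C^*$ with
singularities $\bS$, one tacnode, and nodes. Keeping the jets at $\bS$, push one branch of
the tacnode transversally by $s$, and let $s$ run around a small circle. The resulting
curves have the combinatorial type of $C$. The loop exchanges two internal nodes and fixes
all other nodes.

By Step 1 the monodromy at $C$ contains such a transposition. By double transitivity it
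contains all of them. So it permutes the internal nodes of the various components
arbitrarily and independently.

\smallskip\noindent
\emph{Step 3. Conclusion.} Let $Y$ be a component of $\Def_{\bS,\nu}$. By part i) it
contains curves in $\Def^\circ_{\bS,\nu_{\max}}$ arbitrarily close to $C^*$. Such a curve
is a union of discs. By Lemma~\ref{basic}\,ii), a local component of $Y$ there smooths some
set of nodes.

Regard these nodes as the edges of a graph whose vertices are the discs, and smooth only
the edges of a spanning forest. We obtain a curve $C\in Y$ with all genera zero. It has the
same partition of the boundary circles as $Y$, and the same distribution of the branches of
$\bS$. A local component of $Y$ at $C$ smooths $g_i$ internal nodes on the $i$-th component
of $\wt C$, where the $g_i$ are the genera in the type of $Y$.

Let $Y'$ have the same combinatorial type as $Y$, and construct $C'\in Y'$ in the same way.
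By Steps 1 and 2, some path from $C$ to $C'$ in $\Def^\circ_{\bS,\nu_0}$ carries the first
set of smoothed nodes to the second. By Lemma~\ref{basic}\,ii), the local component
continues along this path within one irreducible component of $\Def_{\bS,\nu}$. Hence
$Y=Y'$.

If $C^*$ is irreducible, then by \eqref{h} there is only one combinatorial type for each
$\nu$. Lemma~\ref{move}\,i), with $X_b=\mathbb P^1$ and general $\xi$, gives curves in
$\Def^\circ_{\bS,\nu_{\max}}$ arbitrarily close to $C^*$. Smoothing their nodes gives every
smaller $\nu$. \qed

\subsection{Necessity of a linear bound}

\begin{exa}\label{exa}
Let $k\ge2$, and let $n\ge3k$ be prime to $k$. Let $C^*$ be any germ having
$\gamma=\{w^k=z^n\}$ as a branch. The curve $w^k+\eps w^2=z^n$ has a point of type
$A_{n-1}$. This point deforms to $k$ cusps, as one sees from $w^2=p(z)$ with $p$ having $k$
triple roots and $n-3k$ simple ones. Deform the other branches of $C^*$ separately to nodal
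curves in general position.

We obtain a component $Y$ of some $\Def_{\bS,\nu}$, with $\bS$ consisting of $k$ cusps. On
its general curve, all cusps lie on a component whose only boundary circle is $\gamma$.
Suppose that $Y$ met $\Def^\circ_{\bS,\nu_{\max}}$. By Lemma~\ref{basic}\,ii), all $k$ cusps
of such a curve would lie on the disc bounded by $\gamma$. But $z$ has degree $k$ on this
disc, so $dz$ has only $k-1$ zeros there. Thus part i) of Main Theorem fails, although
$\gamma$ has multiplicity $k=e(\bS)$ and the other branches are arbitrary.
\end{exa}

\begin{thebibliography}{GLS3}

\bibitem[DM]{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of
given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[De]{De} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$
d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
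compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[Di]{Di} S.~Diaz, \emph{A bound on the dimensions of complete subvarieties of
$\mathcal M_g$}, Duke Math. J. \textbf{51} (1984), 405--408.

\bibitem[DH]{DH} S.~Diaz, J.~Harris, \emph{Ideals associated to deformations of singular
plane curves}, Trans. Amer. Math. Soc. \textbf{309} (1988), 433--468.

\bibitem[GLS1]{GLS1} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Introduction to
Singularities and Deformations}, Springer, 2007.

\bibitem[GLS2]{GLS2} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Singular Algebraic Curves},
Springer, 2018.

\bibitem[GLS3]{GLS3} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Equisingular families of
projective curves}, arXiv:math/0612310.

\bibitem[Ha]{Ha} J.~Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986),
445--461.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the
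$\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Ka1]{Ka1} P.-L.~Kang, \emph{On the variety of plane curves of degree $d$ with
$\delta$ nodes and $\kappa$ cusps}, Trans. Amer. Math. Soc. \textbf{316} (1989), 165--192.

\bibitem[Ka2]{Ka2} P.-L.~Kang, \emph{A note on the variety of plane curves with nodes and
cusps}, Proc. Amer. Math. Soc. \textbf{106} (1989), 309--312.

\bibitem[LT]{LT} L\^e D\~ung Tr\'ang, B.~Teissier, \emph{Limites d'espaces tangents en
g\'eom\'etrie analytique}, Comment. Math. Helv. \textbf{63} (1988), 540--578.

\bibitem[LLS]{LLS} J.~Li, Y.~Li, H.-Y.~Sun, \emph{Symplectic isotopy of nodal plane curves
and fillings of transverse links}, arXiv:2612.45384.

\bibitem[Lo]{Lo} E.~Looijenga, \emph{On the tautological ring of $\mathcal M_g$}, Invent.
Math. \textbf{121} (1995), 411--419.

\bibitem[Mo]{Mo} P.~Montel, \emph{Le\c cons sur les familles normales de fonctions
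analytiques et leurs applications}, Gauthier-Villars, 1927.

\bibitem[Ran]{Ran} Z.~Ran, \emph{Families of plane curves and their limits: Enriques'
conjecture and beyond}, Ann. of Math. \textbf{130} (1989), 121--157.

\bibitem[Sev]{Sev} F.~Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Teubner,
1921.

\bibitem[Sh]{Sh} V.~Shevchishin, \emph{On the local version of the Severi problem},
arXiv:math/0207048.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{Singular Points of Plane Curves}, Cambridge
University Press, 2004.

\end{thebibliography}

\end{document}
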